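# Spectra of different symmetry in chaotic systems: when do they coincide?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic-orbit arguments indicate that the symmetry sectors of a chaotic system are uncorrelated on the scale of the mean level spacing. We prove that this is false for continuous symmetries. In a toroidal cavity with ergodic cross-section, all sectors of fixed angular momentum $m$ have the same spectrum, up to an explicit shift and an error that is small compared with the spacing. In an ergodic cavity of revolution with flat caps, the same holds for $m$ and $m+2$. For a free action of any compact group with a generic negatively curved quotient surface, we find a necessary and sufficient condition for two sectors to stay at bounded distance. The proofs concern individual systems and use no random-matrix or periodic-orbit hypothesis.

## 1. Introduction

The subspectra of a chaotic system with a symmetry are all built from one set of periodic orbits. Braun, Leyvraz and Seligman [1] asked whether this makes them correlated. They concluded that it does not in the universal regime, that is, at times comparable with the Heisenberg time. For axial symmetry they argued that sectors with small magnetic quantum numbers are decorrelated by phases picked up at the axis. Sectors with large quantum numbers should decorrelate after a classical time.

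Later work has supported independence. Joyner, Müller and Sieber [2] carried the semiclassical argument for discrete groups to all orders. Kolupaiev [3] proved that even strongly correlated random matrices have independent local spectra. Cross form factors are now used to infer hidden symmetries [4]. The rigorous exceptions known to us rest on exact algebraic structure, such as time reversal or the Maass operators on surfaces of constant curvature [5]. In nuclear physics, Mottelson [6] suggested that chaotic states might form rotational bands if the rotational frequency hardly fluctuates from state to state.

We show that complete correlation occurs without any exact intertwining symmetry, in ordinary chaotic cavities and for quantum numbers of order one. The results are the following.

- In a toroidal cavity, any two sectors coincide after a shift (Theorem 1).
- In a cavity that meets the axis in flat caps, sectors with $m\equiv m'\pmod 2$ coincide after a shift (Theorem 2). This contradicts the conclusion of [1] for the type of system discussed there.
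- For general compact groups, discrete or continuous, the holonomies of the closed orbits decide whether two spectra stay close or drift apart (Theorem 3).

Several tools are borrowed. The combination of the Hellmann–Feynman formula with quantum ergodicity is due to Rudnick, Wigman and Yesha [7], who compared Robin and Neumann eigenvalues. The transformation in Section 3.2 is a cut-off version of the double commutation method [8]. Section 4 uses the theory of group extensions of Anosov flows [9, 10]. Reading holonomies off the trace formula is a standard step in inverse spectral theory, see [10].

Section 2 fixes the definitions and gives a criterion for two spectra to coincide. Section 3 treats cavities, starting with the simplest case, and Section 4 treats general groups. Section 5 states what remains open.

## 2. Definitions: cross-correlation and locked spectra

We use units in which the kinetic energy is minus the Laplacian and $\hbar=1$. The semiclassical limit is then the limit of high energy in a fixed sector. All our reduced systems have two degrees of freedom. Their levels $\lambda_1\le\lambda_2\le\dots$, counted with multiplicity, therefore obey $\lambda_n\sim n\Delta$ with a constant mean spacing $\Delta$. The Heisenberg time is $T_H=2\pi/\Delta$, and an energy error $o(1)$ is small compared with the spacing.

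### 2.1 Locking and its consequences

For two spectra with the same $\Delta$ and a continuous function $f$ of compact support, put

$$
C_N^{(1,2)}(f)=\frac1N\sum_{n\le N}\sum_l f\big(\lambda_l^{(2)}-\lambda_n^{(1)}\big).
$$

The cross-correlation vanishes if $C_N^{(1,2)}(f)\to\Delta^{-1}\int f$ for all $f$. The cross form factor is the Fourier transform of the deviation from this value.

We call the spectra **locked with shift $c$** if, after removing a set of levels of density zero from each and renumbering,

$$
\frac1N\sum_{n\le N}\big|\lambda_n^{(2)}-\lambda_n^{(1)}-c\big|^2\longrightarrow0. \tag{1}
$$

Locking is transitive, and shifts add.

**Proposition 1.** *Let two spectra be locked with shift $c$.*

*(a) For $f\ge0$ we have $\liminf C_N^{(1,2)}(f)\ge f(c)$. In particular, the cross-correlation does not vanish.*

*(b) Suppose that in both spectra the numbers $n_j$ of levels in $[j,j+1)$ satisfy $\sum_{j\le J}n_j^3=O(J)$. Then $C_N^{(1,2)}(f)-C_N^{(1,1)}(f(\cdot+c))\to0$ for all $f$.*

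*Proof.* Fix $\delta>0$. Call a level bad if it was removed, or if it belongs to a pair whose error in (1) exceeds $\delta$. Bad levels have density zero.

For (a), keep only the terms in which a good level meets its partner, and let $\delta\to0$. A narrow $f$ has $f(c)>\Delta^{-1}\int f$.

For (b), the unit intervals containing a bad level have density zero. By Hölder's inequality, only $o(N)$ pairs at bounded distance involve a bad level. The other $O(N)$ pairs correspond one to one in the two sums, with arguments differing by at most $\delta$. Again let $\delta\to0$. ∎

The condition in (b) only excludes extreme clustering, and it holds for Poisson and Wigner–Dyson statistics. Under it, the cross form factor equals the auto form factor up to the phase $e^{ict}$. This holds, in the sense of distributions, both below and beyond $T_H$.

### 2.2 A criterion for locking

Let $A$ be self-adjoint with eigenvalues $\lambda_n\sim n\Delta$. Let $P_h$ be its spectral projector onto $h^2A\le1$. For a bounded operator $W$ define

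$$
\|W\|_h=h\,\|WP_h\|_{\rm HS},\qquad W(t)=e^{ithA}We^{-ithA},\qquad W_T=\frac1T\int_0^TW(t)\,dt ,
$$

where HS denotes the Hilbert–Schmidt norm. Here $t$ is measured on the classical time scale. Note that $\|W_T\|_h\le\|W\|_h\le C\|W\|$.

We call $W$ **negligible** for $A$ if

$$
\lim_{T\to\infty}\ \limsup_{h\to0}\ \|W_T\|_h=0 .
$$

Negligible operators form a norm-closed linear space which contains the operators of finite rank.

**Lemma 1.** *If $W$ is self-adjoint and negligible for $A$, then the differences $\lambda_n(A+W)-\lambda_n(A)$ are bounded, and*

$$
\frac1N\sum_{n\le N}|\lambda_n(A+W)-\lambda_n(A)|^2\to0 .
$$

*Proof.* Put $w=\|W\|$, and let $\mu_n(s)$ be the ordered eigenvalues of $A+sW$ for $0\le s\le1$. By the min–max principle they are Lipschitz in $s$, and $|\mu_n(s)-\lambda_n|\le w$. By analytic perturbation theory [11, Ch. VII], for almost every $s$ there are orthonormal eigenvectors $\psi_n$ with $\mu_n'(s)=\langle\psi_n,W\psi_n\rangle$.

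Take $h^{-2}=2\lambda_N$ with $N$ large, and let $n\le N$. Since $\|(A-\mu_n)\psi_n\|\le w$, we have

$$
\|(e^{-ithA}-e^{-ith\mu_n})\psi_n\|\le thw,\qquad \|(1-P_h)\psi_n\|\le\frac{w}{\lambda_N-w}.
$$

The first bound gives $|\langle\psi_n,(W-W_T)\psi_n\rangle|\le Thw^2$. With the second we obtain

$$
|\mu_n'(s)|\le\|W_TP_h\psi_n\|+\epsilon_N,\qquad \epsilon_N=Thw^2+\frac{w^2}{\lambda_N-w}.
$$

Square this, sum over $n$ using orthonormality, and integrate over $s$:

$$
\frac1N\sum_{n\le N}|\mu_n(1)-\lambda_n|^2\le\frac{4\lambda_N}{N}\,\|W_T\|_h^2+2\epsilon_N^2 .
$$

Now let $N\to\infty$ and then $T\to\infty$. ∎

## 3. Axial symmetry

Let $\Omega$ be a bounded Lipschitz domain with piecewise smooth boundary in the half-plane $\{(\rho,z):\rho>0\}$. Rotate it about the $z$ axis and impose Dirichlet conditions on the wall of the resulting cavity. On wave functions $\rho^{-1/2}f(\rho,z)e^{im\phi}$ the Hamiltonian acts as

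$$
H_m=D_m-\partial_z^2,\qquad D_m=-\partial_\rho^2+\frac{m^2-\frac14}{\rho^2},
$$

in $L^2(\Omega)$. We take $m\ge0$ and denote the levels by $\lambda_n^{(m)}$. The mean spacing is $\Delta=4\pi/|\Omega|$.

At fixed $m$ and high energy, the classical motion is the billiard in $\Omega$, with the axis acting as a mirror. **Throughout this section we assume that this billiard is defined almost everywhere and is ergodic.** We consider two kinds of cavity:

- *toroidal*, if $\overline\Omega$ does not meet the axis;
- *with flat caps*, if $\Omega\cap\{\rho<a\}=(0,a)\times(0,L)$ for some $a,L>0$.

### 3.1 A simple example: the toroidal cavity

We first need a form of quantum ergodicity. We include the proof because, with flat caps, the potential is singular on the axis.

**Lemma 2.** *Let the cavity be toroidal, or have flat caps with $m\ge1$. If $v$ is real and continuous on $\overline\Omega$ with mean value $\bar v$, then $v-\bar v$ is negligible for $H_m$.*

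*Proof.* We may assume $\bar v=0$. Let $\Phi_t$ be the billiard flow with Hamiltonian $|\xi|^2$, and let $d\mu=(2\pi)^{-2}dx\,d\xi$ on $\Omega\times\{|\xi|\le1\}$.

Let $Y$ be a semiclassical pseudodifferential operator supported inside $\Omega$, with compactly supported symbol $y$. The interior Weyl law reads

$$
h^2\,{\rm Tr}(YP_h)\to\int y\,d\mu . \tag{2}
$$

By finite propagation speed it depends only on the operator in the interior; compare [12, Section 2].

Up to a constant, $H_m$ is bounded below by the Dirichlet Laplacian of $\Omega$. Together with (2) this gives $h^2\,{\rm Tr}\,P_h\to|\Omega|/4\pi$. Thus no mass is lost at the wall or at the axis, and

$$
\|v-Y\|_h\to\|v-y\|_{L^2(\mu)} . \tag{3}
$$

We claim that for each fixed $t$

$$
h^2\,{\rm Tr}\big(v(t)\,v\,P_h\big)\to\int(v\circ\Phi_t)\,v\,d\mu . \tag{4}
$$

Consider the points whose trajectories, for times between $-|t|$ and $|t|$, meet the boundary only transversally and at smooth points. They form an open set of full measure. By (3) and the Cauchy–Schwarz inequality, it suffices to prove (4) with $v$ replaced by a self-adjoint $Y$ whose symbol is supported in this set. In the same way we may replace $Y(t)$ by $\chi Y(t)\chi$, where $\chi\in C_c^\infty(\Omega)$ equals one on a sufficiently large set.

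We now apply Egorov's theorem for billiards [13], [12, Appendix A] in the three-dimensional cavity, where the axis is not singular. It concerns an operator $\tilde Y$ microlocalized in the interior on trajectories of the above kind. It states that $\chi\tilde Y(t)\chi$ is pseudodifferential up to $O(h^\infty)$, with the classically transported symbol times $\chi^2$.

Take $\tilde Y=Y\otimes\zeta(-ih\partial_\phi)$, where $\zeta$ is a narrow cutoff equal to one near zero. This operator commutes with rotations, and for small $h$ it acts as $Y$ in sector $m$. Restricting to that sector sets $p_\phi=0$ in principal symbols. The coordinates $(\rho,z)$ of a trajectory with $p_\phi=0$ follow $\Phi_t$. Hence $\chi Y(t)\chi$ has the symbol $\chi^2\,y\circ\Phi_t$, and (2) proves (4).

Integrating (4) over two times gives

$$
\|v_T\|_h\to\Big\|\frac1T\int_0^Tv\circ\Phi_t\,dt\Big\|_{L^2(\mu)} .
$$

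The right side tends to zero as $T\to\infty$, by the ergodic theorem on each energy shell. ∎

**Theorem 1.** *In a toroidal cavity, for all $m$ and $m'$,*

$$
\frac1N\sum_{n\le N}\Big|\lambda_n^{(m')}-\lambda_n^{(m)}-B\,(m'^2-m^2)\Big|^2\to0,\qquad B=\frac1{|\Omega|}\int_\Omega\frac{d\rho\,dz}{\rho^2}.
$$

*Proof.* We have $H_{m'}=H_m+(m'^2-m^2)\rho^{-2}$, and $\rho^{-2}$ is continuous on $\overline\Omega$. Apply Lemmas 1 and 2. ∎

Almost every chaotic level is thus the head of a rotational band, and all these bands have the same rotational constant $B$.

### 3.2 Cavities that contain the axis

Now $H_{m'}-H_m$ is unbounded, and the two counting functions differ at order $\sqrt E$. Nevertheless, the sectors $m$ and $m+2$ differ essentially by one regular ladder of levels.

**Theorem 2.** *Let the cavity have flat caps, and put*

$$
B=\frac1{|\Omega|}\left(\int_{\Omega\cap\{\rho>a\}}\frac{d\rho\,dz}{\rho^2}-\frac La\right). \tag{5}
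$$

*For $m\ge0$, let $\tilde\lambda_n$ be the ordered union of the levels $\lambda_l^{(m+2)}$ and the numbers $(\pi j/L)^2$, $j\ge1$. Then $\tilde\lambda_n-\lambda_n^{(m)}$ is bounded, and*

$$
\frac1N\sum_{n\le N}\Big|\tilde\lambda_n-\lambda_n^{(m)}-4(m+1)B\Big|^2\to0 .
$$

*Consequently, any two sectors with $m'\equiv m\pmod2$ are locked with shift $B(m'^2-m^2)$.*

The constant (5) is the finite part of the divergent mean of $\rho^{-2}$. It does not depend on the choice of $a$.

*Proof.* We construct a unitary map which turns $H_m$ into

$$
A=H_{m+2}\oplus(-\partial_z^2)\quad\text{on}\quad L^2(\Omega)\oplus L^2(0,L),
$$

up to a bounded operator. The second summand has Dirichlet conditions.

*Step 1: the map.* Choose a smooth real function $\eta(\rho)$ with $\int_0^\infty\eta^2=1$. It is to be a nonzero multiple of $\rho^{m+1/2}$ for $\rho\le a/2$, and to vanish for $\rho\ge3a/4$. Define

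$$
I=\int_0^\rho\eta^2,\qquad q=\frac{\eta}{I},\qquad F=\int_0^\rho\eta f,\qquad Sf=f-qF .
$$

Then $|Sf|^2=|f|^2-(|F|^2/I)'$. Moreover $|F|^2/I\le\int_0^\rho|f|^2$, which tends to zero at the origin. Hence

$$
\|Sf\|^2+|\langle\eta,f\rangle|^2=\|f\|^2 .
$$

The isometry $f\mapsto(Sf,\langle\eta,f\rangle)$ sends $\eta$ to $(0,1)$. For $g\in C_c^\infty(0,\infty)$, the function $f=g-\eta\int_\rho^\infty qg$ has $F=-I\int_\rho^\infty qg$, so it is sent to $(g,0)$. The isometry is therefore unitary.

It changes nothing in $\rho>3a/4$. We apply it for each $z\in(0,L)$ in the region $\rho<a$, and use the identity elsewhere. This defines a unitary map $U:L^2(\Omega)\to L^2(\Omega)\oplus L^2(0,L)$.

*Step 2: the transformed operator.* Let $f$ be a finite combination of eigenfunctions of $H_m$. Such functions form a core. By regularity in three dimensions, near the axis $f=\rho^{m+1/2}g(\rho^2,z)$ with $g$ smooth up to the caps. There

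$$
Sf=\rho^{m+1/2}\Big[g(\rho^2,z)-(2m+2)\int_0^1g(s^2\rho^2,z)\,s^{2m+1}ds\Big].
$$

The bracket is smooth in $\rho^2$ and vanishes at $\rho=0$. Thus $Sf$ has the regular behaviour $\rho^{m+5/2}$ of the sector $m+2$. It vanishes on the caps and equals $f$ for $\rho>3a/4$. So $Uf$ lies in the domain of $A$.

Put $r=D_m\eta$, which is supported in $[a/2,3a/4]$. Put also $u=-2(\log I)''=-2(q\eta)'$. Differentiation, and integration by parts with a vanishing Wronskian at $\rho=0$, give

$$
\begin{aligned}
D_m(qF)&=(D_mq)F-2q'\eta f-q(\eta f)',\\
\int_0^\rho\eta\,D_mf&=\eta'f-\eta f'+\int_0^\rho rf,\\
(D_m+u)q&=r/I .
\end{aligned}
$$

Combining these identities, we find

$$
(D_m+u)Sf-SD_mf=Zf,\qquad Zf(\rho)=\frac1{I(\rho)}\int_0^\rho\big[\eta(\rho)r(s)-r(\rho)\eta(s)\big]f(s)\,ds .
$$

The kernel of $Z$ is bounded and vanishes unless $a/2\le\rho\le3a/4$. Hence $Z$ is compact.

Near the axis $I\propto\rho^{2m+2}$, so that $u=4(m+1)/\rho^2$ there. This is exactly $D_{m+2}-D_m$. Therefore

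$$
D_m+u=D_{m+2}+v,\qquad v=u-\frac{4(m+1)}{\rho^2},
$$

where $v$ is smooth and vanishes for $\rho\le a/2$.

In addition, $\langle\eta,D_mf\rangle=\langle r,f\rangle$, and the transformation commutes with $\partial_z$. We obtain

$$
UH_mU^*=A+(v\oplus0)+R,\qquad RUf=(-Zf,\langle r,f\rangle). \tag{6}
$$

Here $R=R_0\otimes1_z$, where $R_0$ is a compact operator on $L^2(0,a)\oplus\mathbb C$. Identity (6) holds on a core of the left side. The added terms are bounded and symmetric, so (6) is an equality of self-adjoint operators.

*Step 3: the remainder is negligible.* The second summand of $A$ has only $O(1/h)$ states below $h^{-2}$. It does not contribute to the limit of $\|\cdot\|_h$. By Lemma 2, $(v\oplus0)-\bar v$ is negligible for $A$.

To treat $R$, approximate $R_0$ in norm by operators of finite rank. Let $f_n$ be the normalized eigenfunctions of $H_{m+2}$, and let $\psi\in L^2(0,a)$ be a unit vector. It suffices to show that the functions $g_n(z)=\int\overline{\psi}f_n\,d\rho$ satisfy

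$$
\sum_{\lambda_n^{(m+2)}\le h^{-2}}\|g_n\|^2=o(h^{-2}).
$$

Expand $g_n$ in the sine modes of $(0,L)$. By Bessel's inequality, the first $J$ modes contribute at most $J$ to the whole sum. Each $g_n$ vanishes at both ends and obeys $\|g_n'\|\le\|\partial_zf_n\|\le1/h$. The higher modes thus contribute at most $(L/\pi Jh)^2$ for each $n$. The sum is therefore $O(J+h^{-4}J^{-2})$, which is $O(h^{-4/3})$ for $J\approx h^{-4/3}$.

Lemma 1 now shows that $\lambda_n^{(m)}-\tilde\lambda_n$ is bounded and tends to $\bar v$ in mean square.

*Step 4: the shift.* We have

$$
\int_0^av\,d\rho=\Big[-\frac{2I'}{I}+\frac{4(m+1)}{\rho}\Big]_{a/2}^{a}=\frac{4(m+1)}a ,
$$

while $v=-4(m+1)/\rho^2$ for $\rho>a$. Hence $\bar v=-4(m+1)B$.

The ladder has density zero, and $4(m+1)=(m+2)^2-m^2$. The last assertion follows by transitivity. ∎

As an example, let $\Omega$ be the quarter stadium formed by the square $(0,1)^2$ and a quarter disc of unit radius centred at $(\rho,z)=(1,0)$. Its billiard is ergodic [14], and the cavity is convex. The integral in (5) equals $2-\pi/2$, so

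$$
B=-\frac{2(\pi-2)}{\pi+4}\approx-0.32 .
$$

### 3.3 The phase at the axis and the unfolding

It is easy to see where the argument of [1] fails. The radial waves behave like $\cos(k_\rho\rho-m\pi/2-\pi/4)$. A reflection at the axis thus contributes $(-1)^m$ times a factor independent of $m$. This produces cancellations between sectors of opposite parity, but none between $m$ and $m+2$.

The effect is also easy to miss. The partner of $\lambda_l^{(m+2)}$ in sector $m$ has the number

$$
l+\Big\lfloor \tfrac L\pi\sqrt{\lambda_l^{(m+2)}}\Big\rfloor .
$$

If each spectrum is unfolded with its own two-term Weyl formula, partners end up about $L\sqrt E/\pi$ spacings apart. The levels must be compared at equal energies, as in Section 2.1. This difficulty does not arise in the toroidal cavity.

## 4. General discrete and continuous symmetries

Let a compact Lie group $G$, possibly finite, act freely by isometries on a closed connected Riemannian manifold $X$. We assume that $M=X/G$ is an oriented surface of negative curvature. The Hamiltonian is minus the Laplacian plus a smooth real invariant potential.

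The directions orthogonal to the group orbits define a connection on $X\to M$. Let $\alpha$ be a unitary representation of dimension $d$ with character $\chi_\alpha$. After multiplying wave functions by the square root of the orbit volume, the reduced Hamiltonian becomes

$$
H_\alpha=\nabla^*\nabla+Q_\alpha .
$$

It acts on the associated vector bundle $E_\alpha$ over $M$, and $Q_\alpha$ is a smooth Hermitian matrix potential. Its levels $\lambda_n^\alpha$ have mean spacing $4\pi/(d|M|)$. By complex conjugation, $H_\alpha$ and $H_{\bar\alpha}$ have the same spectrum.

Every oriented closed geodesic $\gamma$ of $M$, repetitions included, has the following data:

- a length $\ell_\gamma$ and a primitive length $\ell^\#_\gamma$;
- an amplitude $\mathcal A_\gamma=|\det(1-\mathcal P_\gamma)|^{-1/2}$, where $\mathcal P_\gamma$ is the linearized Poincaré map;
- a holonomy $g_\gamma\in G$, defined up to conjugacy.

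We say that the lengths are *simple* if equal lengths occur only for mutually time-reversed geodesics. This holds for generic metrics.

### 4.1 The criterion

We use three known results.

**(i) The transitivity group** (Brin; see [9]). Lift the geodesic flow by parallel transport to the pull-back of $X$ over the unit tangent bundle $SM$. There is a closed subgroup $K\subset G$ such that this flow preserves a smooth principal $K$-subbundle and is ergodic on it. Every $g_\gamma$ is conjugate to an element of $K$. For any representation $\nu$, the $L^2$ sections of $E_\nu$ over $SM$ that are parallel along the flow are smooth. They correspond one to one to the $K$-fixed vectors of $\nu$.

**(ii) The sum rule** [15, Theorem 4]. The series $\sum_\gamma\ell^\#_\gamma\mathcal A_\gamma^2\chi_\nu(g_\gamma)e^{-s\ell_\gamma}$ continues meromorphically in $s$. Its poles are simple and lie at the resonances of the transport operator, with residues equal to their multiplicities. Since transport is unitary, there are no poles in ${\rm Re}\,s>0$. The multiplicity at $s=0$ is the number of independent parallel sections [9, Section 2.2], which is $\int_K\chi_\nu$.

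**(iii) The trace formula** ([16]; see [10] for connections). Let $k_n=\sqrt{\lambda_n^\alpha}$, $\omega\in C_c^\infty(0,1)$ and $\ell>0$. Then

$$
\lim_{\kappa\to\infty}\frac1\kappa\sum_n\omega(k_n/\kappa)\,e^{-i\ell k_n}=\frac{\int\omega}{2\pi}\sum_{\gamma:\ \ell_\gamma=\ell}\ell^\#_\gamma\,\mathcal A_\gamma\,\chi_\alpha(g_\gamma). \tag{7}
$$

We add a constant to the potential so that all levels are positive.

**Theorem 3.** *Let $\alpha$ and $\beta$ be irreducible representations of equal dimension, and put $\theta={\rm Re}\,(\chi_\beta-\chi_\alpha)$.*

*(a) Suppose that $\theta(g_\gamma)=0$ for all closed geodesics. Then $\lambda^\beta_{n+j}-\lambda^\alpha_n$ is bounded for some integer $j$. If in addition $\alpha$ remains irreducible on $K$, then for some $j$ and $c$*

$$
\mathcal D_N(j,c)=\frac1N\sum_{|j|<n\le N}\big|\lambda^\beta_{n+j}-\lambda_n^\alpha-c\big|^2\to0 .
$$

*(b) Suppose that $\theta(g_\gamma)\ne0$ for at least one closed geodesic. If the lengths are simple, or if $\alpha$ is trivial, then $\mathcal D_N(j,c)\to\infty$ for every $j$ and $c$.*

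Irreducibility on $K$ is automatic if $G$ is abelian or finite. For such groups and simple lengths, the mean square distance between two sectors is thus either zero or infinite.

Both parts rest on the following implication:

$$
\theta\not\equiv0\ \text{on }K\quad\Longrightarrow\quad\sum_{\gamma\ \rm primitive}\mathcal A_\gamma^2\,\theta(g_\gamma)^2=\infty . \tag{8}
$$

To prove it, note that $\theta^2$ is a linear combination of characters. The series in (ii), with $\theta^2$ in place of $\chi_\nu$, has nonnegative coefficients. By Landau's theorem it converges for $s>0$, and it behaves like $s^{-1}\int_K\theta^2$ as $s\downarrow0$.

Repetitions contribute a bounded amount. Indeed, hyperbolicity gives $\mathcal A_{\gamma^r}^2\le e^{-\sigma(r-1)\ell_\gamma}\mathcal A_\gamma^2$ for some $\sigma>0$, and the series for the trivial representation converges at $s=\sigma$. Integrating the primitive part over $0<s<1$ yields (8).

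### 4.2 Equal holonomies: proof of (a)

By (8), $\theta$ vanishes on $K$.

Suppose first that $\alpha$ and $\beta$ are equivalent on $K$. In this step they need not be irreducible. By (i) there is a smooth unitary map $p:E_\alpha\to E_\beta$ over $SM$ which is parallel along the flow.

Quantize $p$, as a symbol homogeneous of degree zero, and take the partial isometry $U$ in the polar decomposition. Then $U$ is a pseudodifferential operator of order zero with principal symbol $p$. Its kernel and cokernel consist of smooth sections and have finite dimensions $j_-$ and $j_+$.

The operator $H_\beta U-UH_\alpha$ has order at most one. Its symbol of that order is $-i$ times the covariant derivative of $p$ along the Hamiltonian flow of $|\xi|^2$. This derivative vanishes, so the operator has order zero.

Extend $U$ to a unitary map $\hat U:L^2(E_\alpha)\oplus\mathbb C^{j_+}\to L^2(E_\beta)\oplus\mathbb C^{j_-}$. Then

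$$
\hat U^*(H_\beta\oplus0)\hat U=A+W,\qquad A=H_\alpha\oplus0 .
$$

Here $W$ is bounded and self-adjoint. Up to finite rank it equals the pseudodifferential operator $U^*(H_\beta U-UH_\alpha)$, whose Hermitian principal symbol we call $w$. By the min–max principle, $\lambda^\beta_{n+j}-\lambda^\alpha_n$ is bounded for $j=j_+-j_-$.

Now let $\alpha$ be irreducible on $K$. Let $w_T$ be the average of $w$ along the flow up to time $T$, taken with parallel transport. By the mean ergodic theorem, $w_T$ converges in $L^2$ to a parallel section of ${\rm End}\,E_\alpha$. By (i) and Schur's lemma, this section is a real constant $c$.

Egorov's theorem for bundles [17] and the local Weyl law give

$$
\lim_{h\to0}\|W_T-c\|_h^2=\frac1{(2\pi)^2}\int_{|\xi|\le1}{\rm tr}\,(w_T-c)^2\,dx\,d\xi .
$$

(The range $h^2A\le\epsilon$ contributes $O(\epsilon)$, and outside it $W$ is a semiclassical operator with symbol $w$.) Thus $W-c$ is negligible, and Lemma 1 gives $\mathcal D_N(j,c)\to0$.

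It remains to remove the assumption of equivalence on $K$. The vanishing of $\theta$ means that $\alpha\oplus\bar\alpha$ and $\beta\oplus\bar\beta$ are equivalent on $K$. Their spectra are those of $\alpha$ and $\beta$ with every level doubled, so the boundedness statement follows in general.

If $\alpha$ is irreducible on $K$, then $\beta$ is equivalent on $K$ to $\alpha$ or to $\bar\alpha$. These two have the same spectrum, so the second statement follows as well. ∎

### 4.3 Different holonomies: proof of (b)

By the triangle inequality we may take $c=0$. Suppose that $\mathcal D_N(j,0)\le D$ along a sequence $N\to\infty$. Put

$$
k_n=\sqrt{\lambda_n^\alpha},\qquad k_n'=\sqrt{\lambda_{n+j}^\beta},\qquad\kappa=k_N,\qquad b_\ell=\frac1\ell\sum_{\gamma:\ \ell_\gamma=\ell}\ell^\#_\gamma\mathcal A_\gamma\theta(g_\gamma).
$$

Fix a nonzero function $\omega\ge0$ in $C_c^\infty(0,1)$. For a finite set $\mathcal L$ of lengths define

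$$
f(k)=\omega(k/\kappa)\sum_{\ell\in\mathcal L}\frac{b_\ell}{\ell}\,e^{-i\ell k},\qquad\Sigma=\sum_{\ell\in\mathcal L}b_\ell^2 .
$$

Reversing a geodesic conjugates its character, so only real parts enter (7). Hence

$$
\frac1\kappa\sum_n\big[f(k_n')-f(k_n)\big]\to\frac{\int\omega}{2\pi}\,\Sigma . \tag{9}
$$

We now bound the left side. Constants denoted by $C$ depend only on $\omega$ and $\Delta$.

By Weyl's law $k_n'/k_n\to1$. For large $\kappa$, only indices $n\le N$ with $k_n\ge\kappa/C$ therefore contribute to (9). Summing over these indices,

$$
\sum|k_n'-k_n|^2\le C\kappa^{-2}ND\le CD .
$$

Next expand $|f'(k_n)|^2$. By (7), the terms with two different lengths sum to $O(\kappa)$. Derivatives of $\omega(k/\kappa)$ carry a factor $1/\kappa$. Hence

$$
\sum_n|f'(k_n)|^2\le C\kappa^2\,\Sigma+o(\kappa^2).
$$

Finally, $f''$ is bounded uniformly in $\kappa$. Taylor's formula and the Cauchy–Schwarz inequality bound the left side of (9) by $C\sqrt{D\Sigma}+o(1)$. Thus $\Sigma\le CD$ for every $\mathcal L$, and $\sum_\ell b_\ell^2<\infty$.

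On the other hand, the terms in $b_\ell$ cannot cancel. For simple lengths there are just two equal terms. For trivial $\alpha$ we have $\theta\le0$. In either case

$$
\sum_\ell b_\ell^2\ge\sum_{\gamma\ \rm primitive}\mathcal A_\gamma^2\,\theta(g_\gamma)^2 .
$$

By (i), $\theta$ does not vanish identically on $K$. The right side is therefore infinite by (8), a contradiction. ∎

### 4.4 Special cases

*Discrete symmetry.* If $G$ is finite, $X$ is a connected surface of negative curvature. Its geodesic flow is ergodic, so $K=G$. For simple lengths on $M$, two inequivalent sectors stay at bounded mean square distance only if they are time-reversal partners. This agrees with [1, 2].

*Circle symmetry.* For $G=U(1)$, the group $K$ is either $U(1)$ or cyclic of some order $q$. Assume simple lengths. In the first case, $\mathcal D_N$ can tend to zero only for $m'=\pm m$. In the second case, it does so for suitable $j$ and $c$ exactly when

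$$
m'\equiv\pm m\pmod q .
$$

Flat connections realize every $q$.

One has $q=1$ for warped products. One also has $q=1$ if $X$ is the unit tangent bundle of $M$ with the Levi-Civita connection and any fibre length, because the velocity of a geodesic is parallel. This is the basic transparent connection of [18]. By part (a), which needs no assumption on the lengths, all sectors are then locked. The exact relation known for constant curvature [5] thus survives asymptotically for every negatively curved metric.

## 5. Conclusions

Chaotic reduced dynamics does not make the sectors of a continuous symmetry independent. In ergodic toroidal cavities, and for equal parity of $m$ in ergodic cavities with flat caps, the cross-correlation has a delta peak at the energy difference $B(m'^2-m^2)$. Barring extreme clustering, the cross form factor reproduces the auto form factor at all times. For free actions with a generic negatively curved quotient, the holonomies of the closed orbits decide whether two spectra stay close. The question raised in [1] therefore has a positive answer, and the stadium of revolution is a concrete place to look.

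Three limitations should be noted.

1. Part (b) of Theorem 3 excludes a close level-by-level matching, but it does not prove statistical independence.
2. Our quantum numbers are fixed as the energy grows, so the argument of [1] for angular momenta of classical size is not affected. The diffusion estimate used there suggests that neighbouring sectors of a toroidal cavity remain correlated up to $m\sim E^{1/4}$. We have not proved this.
3. The phase argument of Section 3.3 does not require flat caps, but our proof does. Whether a partial correlation between $m$ and $m+2$ survives for curved caps is left open.
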